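\documentclass{amsart}

\usepackage{a4wide,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\def\A{\mathcal A}
\def\Lang{\mathcal L}
\def\El{\mathcal E_\ell}
\def\Er{\mathcal E_r}
\def\fac{\sqsubseteq}
\def\nfac{\not\sqsubseteq}
\DeclareMathOperator{\cl}{cl}

\title{A characterization of sequences with four return words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Property $R_m$ requires all factors of an infinite word to have exactly $m$
return words. Balkov\'a, Pelantov\'a and Steiner characterized it for words
without weak bispecial factors, which settles the cases $m\le3$, and asked for
a characterization when $m\ge4$. We answer this question for $m=4$: a word with
$R_4$ is either neutral or an image of one explicit derived word of the
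Thue--Morse word, and a finite test tells which images occur. We also give a
criterion for $R_m$ that is valid for all $m$, and we construct words with $R_m$
and with weak bispecial factors for every $m\ge7$.
\end{abstract}

\maketitle

\section{Introduction}
The occurrences of a factor $w$ cut an infinite word into pieces, the return
words of $w$. They were introduced by Durand~\cite{Durand} in his study of
substitutive sequences. A word is said to satisfy $R_m$ if the number of return
words equals $m$ for each of its factors. Vuillon~\cite{Vuillon} proved that the
words with $R_2$ are the Sturmian words. Arnoux--Rauzy words~\cite{JusVui} and
codings of regular interval exchanges~\cite{VuIET} give examples for larger $m$.

All these words are neutral: each factor has bilateral order zero in the sense
of Cassaigne~\cite{Cass}. Balkov\'a, Pelantov\'a and
Steiner~\cite[Theorem~4.5]{BPS} proved that a uniformly recurrent word with no
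weak bispecial factor (no factor of negative order) satisfies $R_m$ exactly when
its complexity is $(m-1)n+1$, that is, when it is neutral and has $m$ letters.
They showed that $R_3$ excludes weak bispecial factors, found a word with $R_4$
that contains such factors, and left open the characterization of $R_m$ for
$m\ge4$.

Later work has developed the neutral side of the problem. Berth\'e et
al.~\cite{Tree} proved that the return words of any factor of a uniformly
recurrent dendric word form a basis of the free group, and Gheeraert,
Goulet-Ouellet, Leroy and Stas~\cite{GGLS} proved the converse. Dolce and Perrin
counted return words when all nonempty factors are neutral~\cite{DP1}, and
showed that their number is eventually constant in eventually dendric
words~\cite{DP2}. The words in these results have only finitely many non-neutral
factors. We shall see that this never happens in a non-neutral word with $R_m$.

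We start by removing the hypothesis on weak factors from the theorem
of~\cite{BPS}. A uniformly recurrent word on $m$ letters satisfies $R_m$ if and
only if, for each factor $w$, the bilateral orders of the factors avoiding $w$
add up to zero (Theorem~\ref{criterion}).

Our main result, Theorem~\ref{main}, solves the case $m=4$. Let $\mathbf t$ be
the fixed point starting with $b$ of the primitive substitution
\begin{equation}\label{phi}
\varphi:\quad a\mapsto b,\quad b\mapsto bca,\quad c\mapsto d,\quad d\mapsto dac.
\end{equation}
Its language is that of a derived word of the Thue--Morse word. We prove that a
word satisfies $R_4$ if and only if either it is neutral on four letters, or it
has a derived word with the language of $\mathbf t$ and passes a finite test.
Thus the example of~\cite{BPS} is, up to derivation, the only exception. It
follows that $\limsup C(n)/n$ equals $3$ or $10/3$ for the complexity $C$ of any
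word with $R_4$, and that $R_4$ together with $C(n)=3n+1$ characterizes the
neutral words on four letters.

In Section~\ref{cycles}, we show that the characterization of $R_3$ fails for
every $m\ge7$. We also show that the rigidity found for $m=4$ does not persist:
for infinitely many $m$, there are uncountably many non-neutral languages with
$R_m$. We do not obtain a structural description for $m\ge5$, and we do not know
whether $R_5$ or $R_6$ allows weak bispecial factors.

\section{Basic definitions}

Throughout, $u$ is a uniformly recurrent infinite word, $\A$ is the set of its
letters, $\Lang(u)$ is the set of its factors, and $\varepsilon$ is the empty
word. The properties that we study depend only on $\Lang(u)$. When arguing with
occurrences, we therefore replace $u$ by a two-sided word with the same
language. We write $w\fac v$ if $w$ is a factor of $v$.

If $j<k$ are consecutive occurrences of $w$, then $v=u_j\cdots u_{k-1}$ is a
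\emph{return word} and $vw$ is a \emph{complete return word} of $w$. The number
of return words of $w$ is finite and is denoted by $r(w)$. In particular,
$r(\varepsilon)=\#\A$. Property $R_m$ means that $r(w)=m$ for all
$w\in\Lang(u)$.

Let $\El(w)=\{\alpha\in\A\mid\alpha w\in\Lang(u)\}$ and
$\Er(w)=\{\beta\in\A\mid w\beta\in\Lang(u)\}$ be the sets of left and right
\emph{extensions} of $w$. The factor $w$ is \emph{left special} if it has at
least two left extensions, \emph{right special} if it has at least two right
extensions, and \emph{bispecial} if both hold. Its \emph{bilateral order} is
$$
B(w)=\#\{(\alpha,\beta)\in\A^2\mid\alpha w\beta\in\Lang(u)\}-\#\El(w)-\#\Er(w)+1.
$$
We call $w$ \emph{weak}, \emph{neutral} or \emph{strong} according as $B(w)$ is
negative, zero or positive. Weak and strong factors are bispecial. The word $u$
is \emph{neutral} if all its factors are.

The \emph{complexity} $C(n)$ counts the factors of length $n$. By
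Cassaigne's formula~\cite{Cass}, its difference $\Delta C(n)=C(n+1)-C(n)$ is
\begin{equation}\label{cass}
\Delta C(n)=\#\A-1+\sum_{v\in\Lang(u),\ |v|<n}B(v).
\end{equation}
Hence $u$ is neutral on $m$ letters if and only if it has no weak factor and
$C(n)=(m-1)n+1$ for all $n\ge0$.

\section{Simple facts for closures and derived words}

\subsection{Bispecial closure}
Let $u$ be aperiodic. Prolong a factor $w$ on either side as long as the next
letter is forced. The result is a bispecial factor $\cl(w)$, the \emph{closure}
of $w$, whose occurrences are those of $w$ up to a fixed shift. We often use the
following observation. If $v$ is bispecial, then each occurrence of $w$ in $v$
extends to an occurrence of $\cl(w)$ \emph{inside} $v$. Otherwise, a letter next
to $v$ would be forced.

\subsection{Derived words}
Coding the successive return words of $w$ by letters gives the \emph{derived
word} $D_w(u)$, which is uniformly recurrent~\cite{Durand}. Let $\psi$ be the
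morphism sending each letter to the return word that it codes. The occurrences
of a factor $v$ in $D_w(u)$ correspond to those of $\psi(v)w$ in $u$, and these
two factors have the same number of return words.

\begin{lemma}\label{lift}
Suppose that each nonempty factor of $y=D_w(u)$ has at most two left and at most
two right extensions.
\begin{enumerate}
\item Each factor of $u$ containing $w$ at least twice has as many return words
as some factor of $y$.
\item The bispecial factors of $u$ containing $w$ at least twice are the words
$z_v=\cl(\psi(v)w)$, where $v$ is a nonempty bispecial factor of $y$. The only
occurrences of $w$ in $z_v$ are those in $\psi(v)w$, and $B(z_v)=B(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write such a factor as $z=s\psi(v)ws'$, where $v\ne\varepsilon$ and $s,s'$ create
no further occurrence of $w$. The word $s$ is compatible either with all left
extensions of $v$ or with just one, and similarly for $s'$. So the occurrences of
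$z$ correspond to those of a word $v$, $ev$, $vf$ or $evf$ with letters $e,f$.
This proves~(1).

No complete return word of $w$ is a proper prefix or suffix of another one.
Hence $z$ is bispecial exactly when $v$ is bispecial and $s,s'$ are the longest
words compatible with both left, respectively both right, extensions of $v$. The
letters next to $z$ and the letters next to $v$ then determine each other. This
proves~(2).
\end{proof}

\section{A criterion for property $R_m$}

The next identity is an exact form of the estimates
in~\cite[Lemmas~4.3 and~4.4]{BPS}. For neutral words, the same kind of counting
appears in~\cite{DP1}.

\begin{lemma}\label{formula}
For every $w\in\Lang(u)$, we have
$$
r(w)=\#\A+\sum_{v\in\Lang(u),\ w\nfac v}B(v).
$$
\end{lemma}

\begin{proof}
We may assume $w\ne\varepsilon$. Put $\rho(v)=\#\Er(v)-1$, so that
$B(v)=\sum_{\alpha\in\El(v)}\rho(\alpha v)-\rho(v)$. Let $F$ be the finite set of
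factors avoiding $w$, and let $P$ be the set of factors having $w$ as a prefix
and no other occurrence of $w$. The factors $\alpha v$ with $\alpha\in\A$ and
$v\in F$ form the disjoint union of $P$ and $F\setminus\{\varepsilon\}$. Therefore
$$
\sum_{v\in F}B(v)=\sum_{v\in P}\rho(v)-(\#\A-1).
$$
In the prefix order, $P$ is the set of inner nodes of a tree with root $w$ whose
leaves are the complete return words of $w$. Thus $\sum_{v\in P}\rho(v)=r(w)-1$.
\end{proof}

\begin{lemma}\label{signs}
If $u$ has finitely many non-neutral factors, then $r(w)=1+\Delta C(|w|)$ for all
sufficiently long $w$. If $u$ has infinitely many non-neutral factors and $r$ is
bounded, then $u$ has infinitely many weak and infinitely many strong factors.
\end{lemma}

\begin{proof}
Every factor shorter than $w$ avoids $w$. So the first claim follows from
Lemma~\ref{formula} and~(\ref{cass}). If only one sign occurred infinitely often,
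then the sum in Lemma~\ref{formula} would be unbounded as $|w|\to\infty$.
\end{proof}

\begin{thm}\label{criterion}
A uniformly recurrent word $u$ satisfies $R_m$ if and only if $\#\A=m$ and
\begin{equation}\label{zero}
\sum_{v\in\Lang(u),\ w\nfac v}B(v)=0\qquad\text{for all }w\in\Lang(u).
\end{equation}
In this case, either $u$ is neutral, or it has infinitely many weak and
infinitely many strong factors.
\end{thm}

\begin{proof}
The equivalence follows from Lemma~\ref{formula}. Suppose that (\ref{zero}) holds
and that the set of non-neutral factors is finite and nonempty. Taking a very
long $w$, we see that the sum of all bilateral orders is zero. Taking for $w$ a
longest non-neutral factor, we then get $B(w)=0$, a contradiction.
Lemma~\ref{signs} completes the proof.
\end{proof}

If there is no weak factor, then (\ref{zero}) says that $u$ is neutral, and we
recover \cite[Theorem~4.5]{BPS}.

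\section{Property $R_4$}\label{four}

We first show that a weak factor always leads to a word of the following kind.
We then show that each such word has a derived word with the language of
$\mathbf t$.

\begin{definition}
A word over $\{a,b,c,d\}$ is \emph{bipartite} if it satisfies $R_4$ and its
factors of length two are $ac,ad,bc,bd,ca,cb,da,db$.
\end{definition}

A nonempty factor of a bipartite word has at most two extensions on each side.
Its bilateral order is therefore $-1$, $0$ or $1$.

\subsection{Weak factors and bipartite words}

Consider a uniformly recurrent walk through all vertices and edges of a finite
directed multigraph, viewed as a word on the edges. The return words of a vertex
are the parts of the walk between consecutive visits to it. We speak of a
\emph{$4$-walk} if each vertex and each nonempty factor has exactly four return
words. The next lemma is a version of \cite[Lemma~6.2]{BPS}, and the argument
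excluding two loops is taken from there.

\begin{lemma}\label{walk}
Suppose that the graph of a $4$-walk satisfies
$\#\{\text{edges}\}-\#\{\text{vertices}\}\le2$. Then two vertices $P,Q$ have
outdegree $2$, all others have outdegree $1$, and $P,Q$ are visited alternately.
Coding the two paths from $P$ to $Q$ by $a,b$ and the two paths from $Q$ to $P$
by $c,d$ gives a bipartite word.
\end{lemma}

\begin{proof}
The outdegrees, each diminished by one, add up to at most $2$. If at most one
vertex had outdegree greater than $1$, then some vertex would have at most three
return words. This gives $P$ and $Q$. Replace the four paths between consecutive
visits to $\{P,Q\}$ by single edges. We obtain a $4$-walk on two vertices, each
of which carries at most one loop. If only one vertex carries a loop, then it has
at most three return words. If there is no loop, then the four return words of
$P$ and those of $Q$ are the eight required words of length two, and we are done.

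It remains to exclude the graph with a loop $g$ at $P$, a loop $h$ at $Q$, and
edges $e:P\to Q$, $f:Q\to P$. Here the walk is a concatenation of words
$g^ieh^jf$. Since $P$ and $Q$ have four return words, the exponents take three
values $i_1<i_2<i_3$ and three values $j_1<j_2<j_3$. Call $i_1,j_1$ \emph{small}
and the other values \emph{large}. Let $M$ be the set of pairs $(k,l)$ such that
$i_k$ is somewhere directly followed by $j_l$, and let $M'$ be the set of pairs
$(k,l)$ such that $j_k$ is somewhere directly followed by $i_l$. These sets
describe the return words of $f$ and $e$. So each has four elements, and each
meets all rows and columns of $\{1,2,3\}^2$.

One return word of $g^{i_2}$ is $g$. The other three correspond to the sequences
of exponents lying strictly between two consecutive large exponents of $g$. The
four return words of $g^{i_2}e$ correspond to these sequences together with the
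large exponent that follows. Hence some exponent of $h$ is followed both by $i_2$
and by $i_3$. Argue likewise with $fg^{i_2}$, $h^{j_2}f$ and $eh^{j_2}$. We find
that each of $M,M'$ contains $(k,2),(k,3)$ for some $k$ and $(2,l),(3,l)$ for
some $l$. If $k=1$ or $l=1$, then the set is $\{(1,2),(1,3),(2,1),(3,1)\}$, and it
exchanges small and large. Otherwise it consists of $(1,1)$ and three elements of
$\{2,3\}^2$, and it preserves small and large.

If $M$ and $M'$ are of the same kind, then the exponents of $g$ are all small or
all large, which is false. By symmetry, we may thus assume that $M$ preserves and
$M'$ exchanges. Then $g^{i_1}eh^{j_1}f$ alternates with words $g^ieh^jf$ having
large exponents, of which there are three. So $fg^{i_1}e$ has only three return
words, a contradiction.
\end{proof}

\begin{lemma}\label{weak}
Let $w$ be a weak factor of $u$ such that all factors containing $w$ have four
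return words.
\begin{enumerate}
\item There is a bipartite word $x$ such that $D_v(x)$ is a derived word of $u$
for every nonempty $v\in\Lang(x)$.
\item If $\#\El(w)=\#\Er(w)=2$, then $w$ has exactly two bilateral extensions
$\alpha w\beta$ and $\alpha'w\beta'$, and they occur alternately. Two complete
return words begin with $w\beta$ and two with $w\beta'$. Coded by $a,b$ and
$c,d$ respectively, they make $D_w(u)$ bipartite.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the disjoint union of $\El(w)$ and $\Er(w)$ as vertex set. For each factor
$\alpha w\beta$, draw an edge from $\alpha\in\El(w)$ to $\beta\in\Er(w)$. For each
complete return word, beginning with $w\beta$ and ending with $\alpha w$ say, draw
an edge from $\beta$ to $\alpha$. The word $u$ defines a walk in this graph. The
occurrences of a vertex or of a path correspond to those of a factor of $u$
containing $w$, so we have a $4$-walk. The number of edges exceeds the number of
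vertices by $B(w)+3\le2$, and Lemma~\ref{walk} gives~(1). In case~(2), the
vertices in $\El(w)$ have outdegree $1$, so that $\{P,Q\}=\Er(w)$.
\end{proof}

In the situation of Lemma~\ref{weak}\,(2), we put $p_w=\cl(\alpha w\beta)$ and
$q_w=\cl(\alpha'w\beta')$.

\begin{lemma}\label{pq}
The factors $p_w$ and $q_w$ have bilateral order $1$, each of them contains $w$
exactly once, and neither is a factor of the other. Every bispecial factor that
properly contains $w$ contains $p_w$ or $q_w$.
\end{lemma}

\begin{proof}
The word $p_w$ ends where the two complete return words beginning with $w\beta$
diverge, hence before the next occurrence of $w$ is completed. The letter after
$p_w$ tells whether $a$ or $b$ follows in $D_w(u)$. Symmetrically, $p_w$ does not
contain the previous occurrence of $w$, and the letter before $p_w$ tells whether
$c$ or $d$ precedes. All four combinations occur, so $B(p_w)=1$. The same holds
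for $q_w$. The unique occurrence of $w$ is followed by $\beta$ in $p_w$ and by
$\beta'$ in $q_w$, so neither word contains the other. Finally, each one-letter
extension of $w$ has closure $p_w$ or $q_w$.
\end{proof}

\subsection{Tight pairs}

Let $e\ne f$ be letters of a bipartite word. A \emph{link} of $\{e,f\}$ is a
factor of length at least two whose first and last letters, and no others, lie in
$\{e,f\}$. We call the pair \emph{tight} if it has at most four links. The
successive links form a $4$-walk on the vertices $e,f$. By Lemma~\ref{walk}, a
tight pair thus has exactly four links, two from $e$ to $f$ and two from $f$ to
$e$, and the sequence of its links is a bipartite word.

The following lemma is the heart of the proof.

\begin{lemma}\label{exists}
Let $x$ be bipartite, and let $w$ be a weak factor of $x$ that is longer than some
nonempty strong factor. Then the bipartite word $y=D_w(x)$ has a tight pair.
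\end{lemma}

\begin{proof}
Write $p=p_w$, $q=q_w$, and call the occurrences of $p$ and $q$ in $x$
\emph{marks}. Each mark surrounds exactly one occurrence of $w$. Hence the marks
are alternately $p$ and $q$, and both their beginnings and their ends increase
strictly.

For a letter $e$ of $y$, put $\hat e=\cl(\psi(e)w)$. Since $e$ is bispecial in
$y$, the word $\hat e$ runs from the beginning of a mark to the end of the next
one. It contains a single complete return word of $w$, so none of
$\hat a,\hat b,\hat c,\hat d$ is a factor of another. A mark together with an
adjacent letter determines the adjacent return word. Therefore
\begin{equation}\label{high}
\text{a bispecial factor properly containing $p$ or $q$ contains some $\hat e$,
hence both $p$ and $q$.}
\end{equation}

Call a factor \emph{low} if it contains neither $p$ nor $q$. Let the factor $v'$
arise from a low factor by adding at most one letter on each side. Given an
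occurrence of $v'$, take the last mark that begins no later than $v'$. The next
mark cannot end earlier than $v'$. Thus $v'\fac\hat e$ for some $e$, so
$\cl(v')\fac\hat e$, and (\ref{high}) gives:
\begin{equation}\label{six}
\cl(v')\text{ is low or belongs to }\{p,q,\hat a,\hat b,\hat c,\hat d\}.
\end{equation}

There are finitely many low factors. Let $z$ be a longest low bispecial factor
with $B(z)\ge0$. By the assumption on $w$, it is nonempty. Let $V$ be the set of
low bispecial factors properly containing $z$. All of them are weak. We assume
that $y$ has no tight pair, and reach a contradiction by counting $V$ in two
ways.

\smallskip\noindent\emph{Step 1: $\{p_v,q_v\}=\{p,q\}$ for all $v\in V$.}
The words $p_v,q_v$ are strong and longer than $z$. So they are not low, and they
are among the six words in~(\ref{six}). Their numbers of occurrences in a factor
of $x$ differ by a bounded amount. This excludes that one of them lies in
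$\{p,q\}$ and the other does not. Indeed, up to a bounded error, each of $p,q$
occurs as often as $\hat a$ and $\hat b$ together, and as often as $\hat c$ and
$\hat d$ together.

Suppose that $\{p_v,q_v\}=\{\hat e,\hat f\}$. Then the occurrences of $v$ in $x$
correspond bijectively to those of $e$ and $f$ in $y$. The bilateral extension of
$v$ inside $\hat e$ has closure $\hat e$, so it does not lie within the second
mark of $\hat e$. It therefore begins before the second mark, and not before the
first. The same is true for $\hat f$, hence the bijection preserves the order. A
complete return word of $v$ determines the closures around both of its ends, and
thus the corresponding link of $\{e,f\}$. Since $r(v)=4$, the pair $\{e,f\}$ is
tight, contrary to our assumption.

By Lemma~\ref{pq}, each $v\in V$ therefore occurs exactly once in $p$ and exactly
once in $q$.

\smallskip\noindent\emph{Step 2: the special extensions of $z$.}
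With $\alpha,\beta$ ranging over letters, put
$$
G=\{\cl(\alpha z)\mid\alpha z\text{ is right special}\},\qquad
H=\{\cl(z\beta)\mid z\beta\text{ is left special}\}.
$$
Here $\cl(\alpha z)$ ends with $\alpha z$, and $\cl(z\beta)$ begins with $z\beta$.
The factor $z$ has two extensions on each side and $3+B(z)$ bilateral extensions.
So $\#G=\#H=1+B(z)$. Moreover, if a factor $\alpha z$ has only one right extension
$\beta$, then $z\beta$ is left special, and symmetrically. Hence every bispecial
factor properly containing $z$ contains an element of $G\cup H$.

If $\alpha z$ is a suffix of $\hat e$, then it is a suffix of the second mark,
because $z$ is low. Its closure then lies within that mark. So $\hat e\notin G$,
and symmetrically $\hat e\notin H$. By~(\ref{six}), we obtain
$$
G\cup H\subseteq V\cup\{p,q\}.
$$
In particular, $z$ is a factor of $p$ or of $q$.

\smallskip\noindent\emph{Step 3: the size of $V$.}
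Let $\delta\in\{0,1\}$ be the number of words among $p,q$ that avoid $z$. By
Lemma~\ref{pq}, the low bispecial factors are $w$ and the bispecial factors
avoiding $w$. By~(\ref{zero}), their orders add up to $B(w)=-1$. The orders of
those avoiding $z$ thus add up to $-1-B(z)+\#V$. By~(\ref{high}), the other
factors avoiding $z$ contribute $\delta$. Applying (\ref{zero}) to $z$, we get
\begin{equation}\label{count}
\#V+\delta=1+B(z).
\end{equation}

\smallskip\noindent\emph{Step 4: the contradiction.}
Suppose first that $G\cup H\subseteq\{p,q\}$. Then $V$ is empty by Step~2, and
(\ref{count}) gives $\delta=1$, say $z\nfac q$. Thus $p=\cl(\alpha z)=\cl(z\beta)$
for a right special $\alpha z$ and a left special $z\beta$. An occurrence of
$\alpha z\beta$ yields two different marks $p$ that overlap in $z$. Between them
lies a mark $q$. It begins before the second and ends after the first, so it
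contains $z$, a contradiction.

By symmetry, we may now suppose that some $g=\cl(\alpha z)\in G$ lies in $V$. Let
$h=\cl(z\beta)$ be any element of $H$. Then $g\beta$ is a factor, and by Step~1
its closure is $p$ or $q$, say $p$. The suffix $z\beta$ of $g\beta$ extends to an
occurrence of $h$ inside $p$, which begins strictly later than $g$. So $h$ is a
proper factor of $p$, whence $h\in V$. Also $h\ne g$, since $g$ occurs only once
in $p$. We have shown that $g\in G\cap V$ implies $H\subseteq V\setminus\{g\}$.
Symmetrically, $h\in H\cap V$ implies $G\subseteq V\setminus\{h\}$. Thus $G$ and
$H$ are disjoint subsets of $V$, and $\#V\ge2+2B(z)$. This
contradicts~(\ref{count}).
\end{proof}

\begin{lemma}\label{rigid}
A bipartite word $y$ with a tight pair has the language of $\mathbf t$, up to a
renaming of the letters.
\end{lemma}

\begin{proof}
Suppose that $\{a,b\}$ is tight. Then $y=\cdots a\,g_0\,b\,g_1\,a\,g_2\,b\cdots$
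with $g_i\in\{c,d\}$. The letter $c$ is weak, with extensions $acb$ and $bca$.
These alternate by Lemma~\ref{weak}, so all maximal runs of $d$ in the sequence
$(g_i)$ have even length. The same holds for the runs of $c$. Hence all runs start
at indices of the same parity, say even. But then $cbc$ is the only complete
return word of $c$ beginning with $cb$, contrary to Lemma~\ref{weak}. In the same
way, $\{c,d\}$ is not tight.

After renaming, we may thus assume that $\{b,d\}$ is tight. Its links are $bd$,
$b(ca)^kd$, $db$ and $d(ac)^lb$ for some $k,l\ge1$. So $y$ is the image of a
bipartite word $y'$ under
$$
a\mapsto b,\quad b\mapsto b(ca)^k,\quad c\mapsto d,\quad d\mapsto d(ac)^l.
$$
We claim that $k=l=1$ and that $\{b,d\}$ is tight in $y'$. By the symmetry
$a\leftrightarrow c$, $b\leftrightarrow d$, we may assume $k\ge l$. A link of
$\{b,d\}$ in $y'$ gives a complete return word of $a$ in $y$, running from the
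last $a$ in the image of its first letter to the first $a$ in the image of its
last letter. This word contains $b$ or $d$. It begins with $ac$ exactly when the
link begins with $d$, and it ends with $ca$ exactly when the link ends with $b$.
The inner letters of the link can be read off as well. So different links give
different return words. If $k\ge2$, then $aca$ is a further complete return word.
Since $r(a)=4$, the pair $\{b,d\}$ is tight in $y'$. It therefore has exactly four
links, which forces $k=1$ and proves the claim.

Thus $y=\varphi(y')$, and the argument applies again to $y'$. By induction, $y$
contains $\varphi^n(b)$ for all $n$. As $y$ is uniformly recurrent, we get
$\Lang(y)=\Lang(\mathbf t)$.
\end{proof}

\subsection{The characterization}

\begin{definition}
A uniformly recurrent word $u$ is \emph{of Thue--Morse type at $w$} if $D_w(u)$
has the language of $\mathbf t$, up to a renaming of the letters. It is \emph{of
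Thue--Morse type} if this holds for some $w\in\Lang(u)$.
\end{definition}

\begin{proposition}\label{type}
If $u$ has a weak factor $w$ such that all factors containing $w$ have four
return words, then $u$ is of Thue--Morse type.
\end{proposition}

\begin{proof}
Let $x$ be the bipartite word of Lemma~\ref{weak}\,(1). Its empty factor has
order $8-4-4+1=1$. By Theorem~\ref{criterion}, $x$ has infinitely many strong and
infinitely many weak factors. Lemmas~\ref{exists} and~\ref{rigid} give a nonempty
factor $v$ such that $D_v(x)$ is bipartite and has the language of $\mathbf t$.
This is a derived word of $u$.
\end{proof}

We need two facts about the Thue--Morse word. Its factors of length at least two
have four return words. Its nonempty non-neutral factors are, for each $i\ge0$,
two factors of order $1$ and length $2\cdot2^i$ and two factors of order $-1$ and
length $3\cdot2^i$. Both facts are contained in the case $k=2$, $j=0$ of
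Section~\ref{cycles}, which does not depend on the present section. So the
Thue--Morse word is of Thue--Morse type, and the proof above shows that
$\mathbf t$ is bipartite.

\begin{thm}\label{main}
A uniformly recurrent word $u$ satisfies $R_4$ if and only if one of the
following holds:
\begin{itemize}
\item $C(n)=3n+1$ for all $n\ge0$, and $u$ has no weak factor;
\item $u$ is of Thue--Morse type at some $w$, and the finitely many factors
containing $w$ at most once have four return words.
\end{itemize}
All sufficiently long factors of $u$ have four return words if and only if one of
the following holds:
\begin{itemize}
\item $\Delta C(n)=3$ for all large $n$, and $u$ has finitely many non-neutral
factors;
\item $u$ is of Thue--Morse type.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $u$ satisfies $R_4$ and is not neutral, or that all long factors have
four return words and infinitely many factors are non-neutral. By
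Theorem~\ref{criterion} or Lemma~\ref{signs}, there are arbitrarily long weak
factors, and Proposition~\ref{type} applies. In the remaining cases, the first
alternatives hold by~(\ref{cass}) and Lemma~\ref{signs}.

Conversely, the first alternatives are sufficient by Theorem~\ref{criterion} and
Lemma~\ref{signs}. If $u$ is of Thue--Morse type at $w$, then all factors
containing $w$ at least twice have four return words by Lemma~\ref{lift}, because
$\mathbf t$ is bipartite.
\end{proof}

\noindent{\it Remarks.}
\begin{itemize}
\item In the second alternative, $\Lang(u)=\Lang(\psi(\mathbf t))$. So there are
only countably many non-neutral languages with $R_4$, and all of them are
substitutive.
\item The factors to be tested lie in the eight words $\psi(ef)w$, where $ef$ is
a factor of length two of $\mathbf t$. The test cannot be omitted, since the
Thue--Morse word has only two letters.
\end{itemize}

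The two alternatives are told apart by the complexity. For the Thue--Morse word
itself, the following limits are classical~\cite{Brlek}.

\begin{proposition}\label{limits}
If $u$ is of Thue--Morse type, then $\liminf C(n)/n=3$ and $\limsup C(n)/n=10/3$.
\end{proposition}

\begin{proof}
Let $u$ be of Thue--Morse type at $w$, and use the notation of Lemma~\ref{lift}.
Let $\kappa$ be the sum of $\#\A$ and of the orders of the factors containing $w$
at most once. The word $z_v$ avoids $\psi(a)w$ exactly when $v$ avoids $a$.
By~(\ref{zero}), the orders of the nonempty factors of $\mathbf t$ avoiding $a$
add up to $-1$. So Lemma~\ref{formula} gives $4=r(\psi(a)w)=\kappa-1$.
By~(\ref{cass}), we have for large $n$
\begin{equation}\label{slope}
\Delta C(n)=4+\sum_{|z_v|<n}B(v),
\end{equation}
where $v$ runs over the nonempty bispecial factors of $\mathbf t$.

Since $\varphi$ is primitive, the letters of $\mathbf t$ have uniform
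frequencies~\cite{Queffelec}. Hence $|z_v|/|v|$ tends to a positive limit as
$|v|\to\infty$. All this applies to the Thue--Morse word too, so the ratio of the
lengths of $z_v$ in $u$ and in the Thue--Morse word tends to some $\mu>0$. For the
Thue--Morse word, (\ref{cass}) shows that $\Delta C(n)$ is $4$ for
$2\cdot2^i<n\le3\cdot2^i$ and $2$ for $3\cdot2^i<n\le4\cdot2^i$. Comparing
(\ref{slope}) for the two words, we see that $\Delta C$ is bounded for $u$, and
that it equals $4$ on $[2\mu2^i,3\mu2^i]$ and $2$ on $[3\mu2^i,4\mu2^i]$ with
$o(2^i)$ exceptions. Summation gives $C(n)\sim6\mu2^i$ at $n\sim2\mu2^i$ and
$C(n)\sim10\mu2^i$ at $n\sim3\mu2^i$. Between these points, $C$ is affine up to an
error $o(n)$.
\end{proof}

Together with Theorem~\ref{main}, this has the following consequence.

\begin{corollary}
For a uniformly recurrent word, any two of the following properties imply the
third: property $R_4$, complexity $3n+1$, absence of weak factors.
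\end{corollary}

\section{Words associated with cyclic permutations}\label{cycles}

We now construct non-neutral words with $R_m$ for larger $m$. Let
$\gamma_0,\gamma_1,\ldots$ be permutations of $\A$, where $\gamma_n$ is a single
cycle on a set $\Gamma_n$ of at least two letters and fixes the other letters.
Define morphisms by
$$
\tau_n(a)=\begin{cases}a\,\gamma_n(a)&\text{if }a\in\Gamma_n,\\
a&\text{otherwise,}\end{cases}
\qquad W_n=\tau_0\tau_1\cdots\tau_{n-1},
$$
and put $\lambda_n=\gamma_0\gamma_1\cdots\gamma_{n-1}$, composed from right to
left. The word $W_n(a)$ begins with $a$ and ends with $\lambda_n(a)$. For
$a\in\Gamma_n$, the two parts of $W_{n+1}(a)=W_n(a)W_n(\gamma_n(a))$ meet in the
two-letter word $\lambda_n(a)\gamma_n(a)$. We call these words the \emph{joints}
of step $n$. Two steps are \emph{equivalent} if they have the same pair
$(\gamma_n,\lambda_n)$. We assume that
\begin{itemize}
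\item the $\gamma_n$ generate a transitive group,
\item every step is equivalent to infinitely many others,
\item inequivalent steps have no common joint.
\end{itemize}
Let $J$ be the total number of different joints. Deleting $\gamma_0$ preserves the
three assumptions and the value of $J$, since it merely applies $\gamma_0^{-1}$ to
the first letter of each joint.

By the first two assumptions, $\tau_i\cdots\tau_n(a)$ contains all letters when
$i$ is fixed and $n$ is large. Hence $x^{(i)}=\lim_n\tau_i\cdots\tau_n(a)$ is
uniformly recurrent, and its language does not depend on $a$. We write
$x=x^{(0)}$. The factors of length two of $x$ are the joints.

\subsection{Bispecial factors and return words}

For $a\in\Gamma_n$, put
$$
S_n(a)=W_n\big(a\,\gamma_n(a)\big),\qquad
T_n(a)=W_n\big(a\,\gamma_n(a)\,\gamma_n^2(a)\big).
$$
We find the non-neutral factors by the usual method of
desubstitution~\cite{Cass}. For a constant sequence $(\gamma_n)$, the word $x$ is
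a generalized Thue--Morse word, whose bispecial factors were studied
in~\cite{Starosta}.

\begin{lemma}\label{bisp}
The words $S_n(a)$ and $T_n(a)$ are pairwise different factors of $x$, of order
$1$ and $-1$ respectively. All other nonempty factors are neutral. Every factor of
length at least two has as many return words as a factor $a\,\gamma_n(a)$ or
$a\,\gamma_n(a)\,\gamma_n^2(a)$ of $x^{(n)}$, for some $n$ and $a\in\Gamma_n$.
\end{lemma}

\begin{proof}
For $a\in\Gamma_0$, write $a_i=\gamma_0^i(a)$, and call the words
$a_0a_1\cdots a_i$ \emph{runs}. In $x^{(1)}$, the later steps equivalent to
step~$0$ have the joints $a_{-1}a_1$, $a\in\Gamma_0$. So these words are factors
of $x^{(1)}$. On the other hand, $a_{-2}a_0a_2$ is not a factor of $x^{(1)}$. To
see this, let $n\ge1$ be minimal with $a_0\in\Gamma_n$. Each occurrence of $a_0$ in
$x^{(1)}$ forms a joint of step $n$ with one of its neighbours. This step is not
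equivalent to step~$0$, because $\lambda_n(a_0)=a_1\ne a_0$.

Cut $x=\tau_0(x^{(1)})$ into images of letters. There is a cut on both sides of
each letter outside $\Gamma_0$, and between any two adjacent letters that do not
form a run. A run of length four is always cut in the middle, since
$a_{-1}a_1a_3$ is not a factor of $x^{(1)}$. Consequently, no run of length five
occurs. The images of the letters have different first letters and different last
letters, so one cut determines all images that meet a given factor. Hence each
nonempty factor $z$, except for the runs of length at most three, has a unique
\emph{ancestor} $z'\in\Lang(x^{(1)})$, formed by the letters whose images meet $z$.
The occurrences of $z$ and $z'$ correspond, so $r(z)=r(z')$. If $z=\tau_0(z')$,
then $B(z)=B(z')$. Otherwise $z$ is not bispecial.

We turn to the short runs. Each occurrence of $a_0$ is preceded by $a_{-1}$ or
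followed by $a_1$, and both happen in $\tau_0(a_{-1}a_1)$. Thus $B(a_0)=0$. Each
letter lies in some $\Gamma_n$, so by passing to ancestors we see that all letters
are neutral, in every $x^{(i)}$.

The occurrences of $a_0a_1$ as $\tau_0(a_0)$ reproduce the extensions of the
neutral letter $a_0$ of $x^{(1)}$. They provide the left extension $a_{-1}$ and the
right extension $a_2$, but not the pair $(a_{-1},a_2)$. The other occurrences lie
in the middle of $\tau_0(a_{-1}a_1)$ and provide exactly this pair. So
$B(a_0a_1)=1$.

Each occurrence of $a_0a_1a_2$ is preceded by $a_{-1}$ or followed by $a_3$. Both
cases occur, but never together. So $B(a_0a_1a_2)=-1$.

Now take successive ancestors of a factor of length at least two. They have length
at least two as long as they are defined. The factor lies in some $W_n(b)$ with a
letter $b$, so the process stops, at a run of length two or three of some
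$x^{(i)}$. Conversely, a factor of $x^{(i+1)}$ of length at least two is the
ancestor of its image under $\tau_i$. All assertions follow.
\end{proof}

For $\ell\ge0$ and $I\subseteq\Gamma_\ell$, put $I_{\ell+1}=I$ and
$I_{n+1}=I_n\cup\gamma_n^{-1}(I_n)$ for $n>\ell$, and define
\begin{equation}\label{cost}
c_\ell(I)=\sum_{n\ge\ell}\#\big(\gamma_n^{-1}(I_{n+1})\setminus I_{n+1}\big).
\end{equation}

\begin{lemma}\label{returns}
Suppose that there is an integer $k$ such that $c_\ell(\{a\})=k-1$ and
$c_\ell(\{a,\gamma_\ell(a)\})=k-2$ for all $\ell\ge0$ and $a\in\Gamma_\ell$. Put
$m=J-\#\A+k$. Then each factor $w$ of $x$ of length at least two has $m$ return
words. Moreover, $D_w(x)$ satisfies $R_m$ and has a weak factor.
\end{lemma}

\begin{proof}
The hypotheses are inherited by all $x^{(i)}$. By Lemma~\ref{bisp}, it thus
suffices to compute $r(z)$ for the runs $z=a_0a_1$ and $z=a_0a_1a_2$ of $x$. Since
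$B(\varepsilon)=J-2\,\#\A+1$, Lemmas~\ref{formula} and~\ref{bisp} give
$$
r(z)=J-\#\A+1+\sum_{n\ge0}e_n,\qquad
e_n=\#\{b\in\Gamma_n\mid z\fac T_n(b)\}-\#\{b\in\Gamma_n\mid z\fac S_n(b)\}.
$$
Let $K_n=\{b\in\A\mid z\fac W_n(b)\}$. An occurrence of $z$ in $T_n(b)$ lies in
$S_n(b)$ or in $S_n(\gamma_n(b))$, unless $|z|=3$ and $W_n(\gamma_n(b))$ is the
single letter $a_1$. This exception requires $n=0$, and then $e_0=1$. In all other
cases, $S_n(b)=W_{n+1}(b)$ yields
$$
e_n=\#\big(\gamma_n^{-1}(K_{n+1})\setminus K_{n+1}\big).
$$
The set $K_{n+1}$ consists of $K_n\cup\gamma_n^{-1}(K_n)$ and of the letters $b$
such that $z$ occurs across the joint of $S_n(b)$. Such an occurrence requires step
$n$ to be equivalent to step~$0$, and $b\,\gamma_0(b)\fac z$.

For $z=a_0a_1$, we have $K_1=\{a_0\}$, and later joints add nothing. So
$\sum e_n=c_0(\{a_0\})=k-1$.

For $z=a_0a_1a_2$, let $\ell\ge1$ be the first later step equivalent to step~$0$.
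Then $K_n$ is empty for $n\le\ell$. The word $W_\ell(a_1)$ begins with $a_1a_2$ and
ends with $a_0a_1$, so $K_{\ell+1}=\{a_0,a_1\}$. Again later joints add nothing,
and $\sum e_n=1+c_\ell(\{a_0,a_1\})=k-1$. In both cases, $r(z)=m$.

It follows that $D_w(x)$ satisfies $R_m$. To find a weak factor, fix $i$ such that
all blocks $W_i(b)$, $b\in\A$, contain $w$. Let $T=T_n(a)$ with $n$ large, and let
$\psi(v)w$ be the part of $T$ from the first to the last occurrence of $w$. It
meets the first and the last block of $T$. Since it is long, its first $i$
ancestors are defined, and the $i$-th one is that of $T$. Hence each occurrence of
$\psi(v)w$ extends to an occurrence of $T$ made of whole blocks. The letter after
$T$ determines the next block, and thereby the letter after $v$ in $D_w(x)$.
Conversely, the next complete return word covers the letter after $T$. The same
holds on the left, so $B(v)=B(T)=-1$.
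\end{proof}

\subsection{Choice of the cycles}

\begin{thm}\label{examples}
For $m=4$ and for every $m\ge7$, there is a word with property $R_m$ that has
infinitely many weak factors. For $m=4k$ with $k\ge5$, such words have uncountably
many different languages.
\end{thm}

\begin{proof}
By Theorem~\ref{criterion}, one weak factor implies infinitely many, so it
suffices to apply Lemma~\ref{returns}. Let $\sigma$ be the cycle $h\mapsto h+1$ on
$\mathbb Z/k\mathbb Z$.

Let $k\in\{2,4,6\}$ and $j\ge0$. Add new letters $o_1,\ldots,o_j$, and put $o_0=0$
and $O=\{o_0,\ldots,o_j\}$. Let $\theta_i$ be the transposition of $o_{i-1}$ and
$o_i$, and let $\sigma'$ be the cycle $\sigma$ with $0$ replaced by $o_j$. Take the
periodic sequence $(\gamma_n)$ with period
$$
\theta_1,\ldots,\theta_j,\ \sigma',\ \theta_j,\ldots,\theta_1,\ \sigma^{-1}.
$$
For $k=2$, $j=0$, the word $x$ is the Thue--Morse word. We have
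$\theta_1\cdots\theta_j\sigma'=\sigma\theta_1\cdots\theta_j$, so the product over a
period is the identity. The joints are as follows.
$$
\begin{array}{l|l|l}
\gamma_n&\lambda_n&\text{joints}\\ \hline
\theta_i\text{ (first time)}&\theta_1\cdots\theta_{i-1}&0\,o_i,\quad o_i\,o_{i-1}\\
\sigma'&\theta_1\cdots\theta_j&h\,(h+1)\text{ for }0\le h\le k-2,\quad(k-1)\,o_j\\
\theta_i\text{ (second time)}&\sigma\theta_1\cdots\theta_i&1\,o_{i-1},\quad o_i\,o_i\\
\sigma^{-1}&\sigma&(h+1)\,(h-1)\text{ for }h\in\mathbb Z/k\mathbb Z
\end{array}
$$
They are pairwise different. So our three assumptions hold, with $J=2k+4j$ and
$\#\A=k+j$.

We compute (\ref{cost}) for $I=\{a\}$ and $I=\{a,\gamma_\ell(a)\}$. Call the steps
$\sigma'$ and $\sigma^{-1}$ \emph{main} steps. At any other step $n>\ell$, the set
$I_{n+1}$ is invariant under $\gamma_n$ and contributes $0$. Suppose that, at a
main step $n$, the set $I_{n+1}\cap\Gamma_n$ is an arc of $i\ge1$ consecutive
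letters of the cycle, and that $I_{n+1}$ meets $O$ only if this arc does. Then this
step contributes $1$ if $i<k$ and $0$ if $i=k$. The transpositions before the next
main step pass membership from $o_j$ to $o_0$, or from $o_0$ to $o_j$. So we are in
the same situation at the next main step, with an arc of $\min(i+1,k)$ letters.

If $\ell$ is a main step, this gives $c_\ell(I)=k-\#I$. Otherwise, step $\ell$
contributes $2-\#I$, and the sets $I_n$ stay inside $O$ until the first main step
whose cycle they meet. That step produces an arc of two letters, so the main steps
contribute $k-2$ in total. Again $c_\ell(I)=k-\#I$. Lemma~\ref{returns} applies
with $m=2k+3j$. This covers $m=4$ and all $m\ge7$ except $9$.

In the two remaining constructions, $\A=\mathbb Z/k\mathbb Z$ and each $\gamma_n$
is $\sigma$ or $\sigma^{-1}$. An arc then grows by one letter at each step, so
$c_\ell(I)=k-\#I$ still holds. For $k=3$ and $\gamma_n=\sigma$, the joints
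$(h+n)(h+1)$ with $0\le n\le2$ are all different. Thus $J=9$ and $m=9$.

Finally, let $k\ge5$. Take any sequence $(s_n)$ in $\{0,1,2\}$ with $s_0=0$ and
$|s_{n+1}-s_n|=1$ that visits $0$ and $2$ infinitely often. Put
$\gamma_n=\sigma^{s_{n+1}-s_n}$, so that $\lambda_n=\sigma^{s_n}$. In a joint of
step $n$, the second letter minus the first is $s_{n+1}-2s_n$. The four possible
pairs $(s_n,s_{n+1})$ give the values $1,0,-2,-3$, which are different modulo $k$.
So our assumptions hold, with $J=4k$ and $m=4k$. By Lemma~\ref{bisp}, $S_n(0)$ is
the only strong factor of length $2^{n+1}$ beginning with $0$. Hence $\Lang(x)$
determines all $\gamma_n$, and we get uncountably many languages $\Lang(x)$. Each
of them is determined by $\Lang(D_w(x))$ and the finitely many return words of
$w$. So the derived words also have uncountably many languages.
\end{proof}

\end{document}
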